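\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Multilateral transformations with arbitrary parameters]
{Multilateral transformations of very-well-poised $q$-series
with arbitrary quotients of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Schlosser's transformation and H.~Rosengren's reduction formula for
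multilateral very-well-poised series on the root system $A_{r-1}$ require
that, in all but $r$ pairs of upper and lower parameters, the quotient be
a nonnegative integer power of $q$. We remove this condition from both.
A series with $m$ arbitrary pairs is expanded in $\binom{m-1}{r-1}$ series
of the same kind, which extends L.~J.~Slater's transformation to $A_{r-1}$,
and also in $\binom mr$ balanced series of dimension $m-r$. We evaluate a
determinant of such series as an infinite product, thereby generalizing
R.~A.~Gustafson's ${}_6\psi_6$ summation. From it we obtain the least
possible number of terms in a transformation of Slater type, the
exceptional values of the parameters included.
\end{abstract}

\maketitle

\section{Introduction}

Bilateral basic hypergeometric series can rarely be summed, but they obey
transformations with arbitrarily many parameters. The classical ones are
due to L.~J.~Slater~\cite{slater} (see G.~Gasper and
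M.~Rahman~\cite[Ch.~5]{gr}). One of them writes a very-well-poised
${}_{2m+2}\psi_{2m+2}$ series as a combination of $m-1$ series of the same
kind. Such identities become shorter when an upper parameter is a lower
parameter times a nonnegative integer power of $q$. Series with this
feature were studied by B.~M.~Minton~\cite{minton} and
P.~W.~Karlsson~\cite{karlsson} for $q=1$, and by G.~Gasper~\cite{gasper}
and W.~C.~Chu~\cite{chu} in the basic case. Adapting M.~Schlosser's
terminology~\cite{schl}, we call two such parameters a {\em $q$-IPD pair}.

On the root system $A_{r-1}$, the fundamental result is
R.~A.~Gustafson's~\cite{gus} summation of a very-well-poised multilateral
series with $r$ pairs of parameters. The main theorem of
M.~Schlosser~\cite[Theorem~4.2]{schl} transforms this series, with any
number of $q$-IPD pairs adjoined, into a multiple of a similar one. He
pointed out that a suitable multidimensional form of Slater's
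transformations was missing, and he returned to this question in
\cite[Sec.~2]{schlinv}. The strongest result on these series that we know
of is H.~Rosengren's~\cite[Theorem~3.1]{ros} reduction formula. It turns
Schlosser's series into a finite sum and implies his transformation. It,
too, admits only $r$ unrestricted pairs.

For other families of multiple series, transformations of Slater type
have been found by regarding a suitably normalized series as a theta
function, an approach that goes back to K.~Aomoto (see \cite{aomoto} and
the account in \cite{if}). M.~Ito and Y.~Sanada~\cite{is} explained the
one-dimensional case in this way. Transformations and determinant formulae
for the root systems $C_r$ and $BC_r$ are due to M.~Ito~\cite{ito},
K.~Aomoto and M.~Ito~\cite{ai1,ai2}, and M.~Ito and M.~Noumi~\cite{in1}.
In type $A$, M.~Ito and M.~Noumi~\cite{in2} treated sums of Selberg type
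over the whole lattice $\Z^r$. Their formula extends Slater's
transformation with a free argument, not the very-well-poised one.
M.~Ito and P.~J.~Forrester~\cite{if} used the same approach to reprove
Gustafson's summation.

In this article we treat the very-well-poised $A_{r-1}$ series with any
number $m\ge r$ of {\em unrestricted} pairs. Theorem~\ref{tslater} expands
it in $\binom{m-1}{r-1}$ series of the same kind, with products as
coefficients. The case $m=r$ is Schlosser's theorem, and the case $r=2$ is
Slater's. Theorem~\ref{tdual} removes the integrality condition from
Rosengren's formula. Theorem~\ref{tdet} evaluates a determinant of order
$\binom{m-1}{r-1}$ whose entries are such series. It is an $A_{r-1}$
counterpart of the determinant formulae of Aomoto and Ito.

It is then natural to ask whether fewer terms would do.
Theorem~\ref{trank} gives the exact minimum. This is $\binom{m-1}{r-1}$
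unless certain products of parameters are powers of $q$, in which case it
drops by the nullities of two explicit matrices of zeros and ones. Apart
from these exceptions, the condition $m=r$ in Schlosser's theorem is also
necessary for a one-term transformation, see Corollary~\ref{cshort}.

The plan of the paper is this. Section~\ref{secnot} fixes the notation and
recalls the one-dimensional formulae. Section~\ref{secmult} introduces the
multiple series and quotes the known results about them. The new
identities are proved in Section~\ref{secmain}, and the number of terms is
determined in Section~\ref{secrank}.

\section{Notation and one-dimensional results}\label{secnot}

Throughout, $0<|q|<1$, all parameters are nonzero complex numbers,
$\N=\{0,1,2,\dots\}$, and $[m]=\{1,\dots,m\}$. We write $x\equiv y$, and
call $x$ and $y$ {\em congruent}, if $x/y\in q^{\Z}$. As in \cite{gr},
\begin{equation*}
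(a;q)_\infty:=\prod_{j\ge0}(1-aq^j),\qquad
(a;q)_k:=\frac{(a;q)_\infty}{(aq^k;q)_\infty}\quad(k\in\Z),
\end{equation*}
several arguments denote a product, and $q/ax$ means $q/(ax)$. The function
$\theta(x):=(x,q/x;q)_\infty$ has simple zeros at the points of $q^{\Z}$
and no others, and $\theta(qx)=-\theta(x)/x$. We shall use
\begin{equation}\label{elem}
(a;q)_k=(-a)^kq^{\binom k2}\frac{(q^{1-k}/a;q)_\infty}{(q/a;q)_\infty},
\qquad
\frac{(a;q)_{-k}}{(b;q)_{-k}}=\frac{(q/b;q)_k}{(q/a;q)_k}
\Big(\frac ba\Big)^k.
\end{equation}

Let $\Theta_m(c)$ be the space of holomorphic functions on $\C^*$ with
$f(x)=c(-x)^mf(qx)$. It is classical that $\Theta_m(c)$ has dimension $m$,
and that a nonzero element has $m$ zeros modulo $q^{\Z}$, counted with
multiplicity, whose product is congruent to $1/c$. The antisymmetric
functions of $r$ variables which belong to $\Theta_m(c)$ in each variable
form the space $\bigwedge^r\Theta_m(c)$, of dimension $\binom mr$.

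We need S.~Ramanujan's ${}_1\psi_1$ summation \cite[Eq.~(5.2.1)]{gr} in
the form
\begin{equation}\label{ram}
\frac{\theta(\alpha t)}{(t,\beta/\alpha t;q)_\infty}
=\frac{(\beta,q/\alpha;q)_\infty}{(q,\beta/\alpha;q)_\infty}
\sum_{n=-\infty}^\infty\frac{(\alpha;q)_n}{(\beta;q)_n}\,t^n,
\qquad |\beta/\alpha|<|t|<1.
\end{equation}

The transformation that we extend is \cite[Eq.~(5.5.2)]{gr}. We state it
as an interpolation formula, following \cite{is}.

\begin{Proposition}[(Slater) A very-well-poised bilateral transformation]
\label{pslater}
Let $m\ge2$, let $C=c_1\cdots c_{2m}$, and put
\begin{equation*}
V(x)=\frac{\prod_{j=1}^{2m}(qx/c_j,q/c_jx;q)_\infty}{(qx^2,q/x^2;q)_\infty}
\sum_{k=-\infty}^\infty\frac{1-x^2q^{2k}}{1-x^2}
\prod_{j=1}^{2m}\frac{(c_jx;q)_k}{(qx/c_j;q)_k}\cdot
\Big(\frac{q^{m-1}}C\Big)^k.
\end{equation*}
Then, for generic $x_1,\dots,x_{m-1}$,
\begin{equation*}
V(x)=\sum_{i=1}^{m-1}V(x_i)\prod_{j\in[m-1]\setminus\{i\}}
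\frac{\theta(x/x_j)\,\theta(1/xx_j)}{\theta(x_i/x_j)\,\theta(1/x_ix_j)},
\end{equation*}
provided $|q^{m-1}/C|<1$.
\end{Proposition}

\section{Preliminaries on multiple series}\label{secmult}

From now on $m\ge r\ge2$, $p:=m-r$, $a=(a_1,\dots,a_m)$,
$b=(b_1,\dots,b_m)$, and $z=(z_1,\dots,z_r)$. For a set $J$ of indices,
$b_J$ is the tuple $(b_j)_{j\in J}$. Capital letters denote products, so
that $B=b_1\cdots b_m$ and $B_J=\prod_{j\in J}b_j$. Operations on tuples,
such as $zq^{\bk}$ or $q/b$, are componentwise, and $|\bk|$ is the sum of
the entries of $\bk$. We put
$T_Z:=\{z\in(\C^*)^r:z_1\cdots z_r=Z\}$ and
\begin{equation*}
\Delta(z):=\prod_{i<j}(z_i-z_j),\qquad
\Delta_\theta(z):=\prod_{i<j}z_i\theta(z_j/z_i)
=\Delta(z)\prod_{i\ne j}(qz_i/z_j;q)_\infty.
\end{equation*}

Let $\cP_d$ be the space of symmetric polynomials in $z_1,\dots,z_r$ of
degree at most $d$ in each variable, and let $\cP_d(Z)$ be the space of
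their restrictions to $T_Z$. The latter consists of the polynomials of
degree at most $d$ in the first $r-1$ elementary symmetric functions, so
it has dimension $\binom{d+r-1}{r-1}$.

For $\varphi\in\cP_d$, our very-well-poised $A_{r-1}$ series is
\begin{equation}\label{psidef}
\Psi(\varphi;z):=\sum_{\bk\in\Z^r,\ |\bk|=0}
\frac{\Delta(zq^{\bk})}{\Delta(z)}\,\varphi(zq^{\bk})
\prod_{i=1}^r\prod_{j=1}^m\frac{(a_jz_i;q)_{k_i}}{(b_jz_i;q)_{k_i}}.
\end{equation}
We normalize it by
\begin{equation}\label{fdef}
F(\varphi;z):=\omega(z)\Psi(\varphi;z),\qquad
\omega(z):=\frac{\prod_{i=1}^r\prod_{j=1}^m(q/a_jz_i,b_jz_i;q)_\infty}
{\prod_{i\ne j}(qz_i/z_j;q)_\infty}.
\end{equation}
We shall see in Lemma~\ref{lreg} that the series converges for
$|q^{1-r-d}B/A|<1$ and that all singularities of $F$ are removable.
For $z\in T_Z$, only the restriction of $\varphi$ to $T_Z$ matters.

The polynomial $\varphi$ accounts for $q$-IPD pairs. Indeed,
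\begin{equation*}
\frac{(cq^Nx;q)_k}{(cx;q)_k}=\frac{(cxq^k;q)_N}{(cx;q)_N},
\end{equation*}
so adjoining the pairs $(c_jq^{N_j},c_j)$, $j\in[s]$, to the parameters of
$\Psi(1;z)$ gives $\Psi(\varphi;z)/\varphi(z)$, where
\begin{equation}\label{ipd}
\varphi(z)=\prod_{i=1}^r\prod_{j=1}^s(c_jz_i;q)_{N_j},\qquad
d=N_1+\dots+N_s.
\end{equation}
For fixed $d$, the polynomials \eqref{ipd} span $\cP_d$.

The next two theorems are \cite[Theorem~1.15]{gus} and
\cite[Theorem~4.2]{schl}. We give the second in the symmetric form of
\cite[Corollary~4.2]{ros}.

\begin{Theorem}[(Gustafson) An $A_{r-1}$ ${}_6\psi_6$ summation]\label{g66}
If $m=r$ and $z\in T_Z$, then
\begin{equation*}
F(1;z)=\frac{(q;q)_\infty^{r-1}\,(q/AZ,q^{1-r}BZ;q)_\infty}
{(q^{1-r}B/A;q)_\infty}\prod_{i,j=1}^r(b_i/a_j;q)_\infty,
\end{equation*}
provided $|q^{1-r}B/A|<1$.
\end{Theorem}

\begin{Theorem}[(Schlosser) An $A_{r-1}$ $q$-IPD type transformation]
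\label{tschl}
If $m=r$, $\varphi$ is given by \eqref{ipd}, and $z,w\in T_Z$, then
$F(\varphi;z)=F(\varphi;w)$, provided $|q^{1-r-d}B/A|<1$.
\end{Theorem}

Our proofs use two more known results, namely \cite[Theorem~1.17]{gus} and
Y.~Kajihara's~\cite[Theorem~1.1]{kaj} transformation between series of
different dimensions. In both we have rescaled the parameters.

\begin{Theorem}[(Gustafson) An $A_{m-1}$ ${}_1\psi_1$ summation]\label{g11}
For generic $y=(y_1,\dots,y_m)$,
\begin{multline*}
\sum_{\bk\in\Z^m}\frac{\Delta(yq^{\bk})}{\Delta(y)}
\prod_{i,j=1}^m\frac{(a_jy_i;q)_{k_i}}{(b_jy_i;q)_{k_i}}\cdot t^{|\bk|}\\
=\frac{\theta(AYt)}{(t,q^{1-m}B/At;q)_\infty}
\prod_{i,j=1}^m\frac{(b_i/a_j,qy_i/y_j;q)_\infty}{(q/a_jy_i,b_jy_i;q)_\infty},
\end{multline*}
provided $|q^{1-m}B/A|<|t|<1$.
\end{Theorem}

\begin{Theorem}[(Kajihara) A multiple Euler transformation]\label{tkaj}
Let $b_1,\dots,b_m$ be pairwise incongruent, and let $[m]=J\sqcup K$ with
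$|J|=r$. Then
\begin{multline*}
\sum_{\bk\in\N^J}\frac{\Delta(q^{\bk}/b_J)}{\Delta(1/b_J)}
\prod_{i\in J}\prod_{j=1}^m\frac{(qa_j/b_i;q)_{k_i}}{(qb_j/b_i;q)_{k_i}}
\cdot t^{|\bk|}\\
=\frac{(q^rAt/B;q)_\infty}{(t;q)_\infty}
\sum_{\bl\in\N^K}\gamma_K(\bl)\Big(\frac{q^rAt}B\Big)^{|\bl|},
\end{multline*}
provided $|t|<1$ and $|q^rAt/B|<1$, where
\begin{equation}\label{gamma}
\gamma_K(\bl):=\frac{\Delta(b_Kq^{\bl})}{\Delta(b_K)}
\prod_{i\in K}\prod_{j=1}^m\frac{(b_i/a_j;q)_{l_i}}{(qb_i/b_j;q)_{l_i}}.
\end{equation}
\end{Theorem}

\section{Multilateral identities with arbitrary parameters}\label{secmain}

This section contains three identities for the series \eqref{psidef}.
We first show that $F$ lies in a finite-dimensional space of theta
functions and solve an interpolation problem in that space. This gives the
transformation of Slater type, Theorem~\ref{tslater}. A second
interpolation, combined with Theorem~\ref{tkaj}, gives
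Theorem~\ref{tdual}. A contiguous relation then leads to the determinant
evaluation in Theorem~\ref{tdet}.

For $k\in\Z$, define a holomorphic function on $\C^*$ by
\begin{align}\label{udef}
u_k(x)&:=\prod_{j=1}^m(q/a_jx,b_jx;q)_\infty\frac{(a_jx;q)_k}{(b_jx;q)_k}\\
&\phantom{:}=A^k\Big((-x)^kq^{\binom k2}\Big)^m
\prod_{j=1}^m(q^{1-k}/a_jx,b_jxq^k;q)_\infty.\notag
\end{align}
The two expressions agree by \eqref{elem}, and they show that
\begin{gather}
u_{k+1}(x)=A(-x)^mu_k(qx),\label{ushift}\\
u_{k+1}(x)\prod_{j=1}^m(1-b_jxq^k)=u_k(x)\prod_{j=1}^m(1-a_jxq^k).
\label{urec}
\end{gather}
We call the substitution $(a,b,z)\mapsto(q/b,q/a,1/z)$ the
{\em reflection}. It preserves $B/A$. If $u'_k$ is formed with the
reflected parameters, then \eqref{elem} gives
\begin{equation}\label{uref}
u'_{-k}(1/x)=(B/A)^ku_k(x).
\end{equation}

For $k\ge0$ we have
$u_k(x)=\prod_j(a_jx;q)_k(q/a_jx,b_jxq^k;q)_\infty=O(1)$, and hence
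$u_{-k}(x)=O(|B/A|^k)$ by \eqref{uref}. Both bounds are locally uniform in
$x,a,b$. For a polynomial $g$ of degree at most $e$ in each variable, and
for $n\in\Z$, put
\begin{equation*}
S_n(g;z):=\sum_{\bk\in\Z^r,\ |\bk|=n}g(zq^{\bk})\prod_{i=1}^ru_{k_i}(z_i).
\end{equation*}
By these bounds, $\sum_nS_n(g;z)t^n$ converges absolutely and locally
uniformly, as a sum over $\Z^r$, when $|q^{-e}B/A|<|t|<1$. The functions
\begin{equation*}
\psi_j(x):=\sum_{k\in\Z}(xq^k)^ju_k(x)t^k,\qquad 0\le j\le e,
\end{equation*}
then belong to $\Theta_m(At)$ by \eqref{ushift}, and
\begin{equation}\label{genfun}
\sum_{n\in\Z}S_n(g;z)t^n=\det_{1\le i,j\le r}\big(\psi_{n_j}(z_i)\big)
\qquad\text{for}\quad g(z)=\det_{1\le i,j\le r}\big(z_i^{n_j}\big).
\end{equation}

We say that a function $f$ has {\em level $p$} if, for all $i\ne j$,
\begin{equation*}
f(\dots,qz_i,\dots,z_j/q,\dots)=(z_j/qz_i)^pf(z).
\end{equation*}
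For example, $\prod_i\theta(cz_i)$ has level $1$. Let $\cH_p(Z)$ be the
space of symmetric holomorphic functions of level $p$ on $T_Z$.

\begin{Lemma}\label{lreg}
Let $\varphi\in\cP_d$ and $n\in\Z$. In the region $|q^{1-r-d}B/A|<1$, the
quotient $S_n(\Delta\varphi;z)/\Delta_\theta(z)$ is holomorphic in
$z,a,b$. It is symmetric in $z$ and has level $p$. For $n=0$ it equals
$F(\varphi;z)$.
\end{Lemma}

\begin{proof}
The last statement is the definition of $F$. The function
$S_n=S_n(\Delta\varphi;\cdot)$ is holomorphic and antisymmetric. Introduce
the commuting invertible operators
\begin{equation*}
(\sigma_if)(z):=A(-z_i)^mf(z_1,\dots,qz_i,\dots,z_r).
\end{equation*}
A function $f$ has level $m$ exactly when $\sigma_if$ is independent of
$i$. By \eqref{ushift},
\begin{equation}\label{sshift}
\sigma_iS_n=S_{n+1},
\end{equation}
so $S_n$ has level $m$. Every $S_n$ vanishes for $z_i=z_j$, and therefore,
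by \eqref{sshift}, for $z_i\equiv z_j$. These hypersurfaces are the zeros
of $\Delta_\theta$, and they are simple. Finally, $\Delta_\theta$ is
antisymmetric, and it has level $r$ because
\begin{equation}\label{dshift}
\Delta_\theta(z_1,\dots,qz_i,\dots,z_r)
=-z_1\cdots z_r\,(-z_i)^{-r}\Delta_\theta(z).
\end{equation}
The lemma follows.
\end{proof}

We call $x=(x_1,\dots,x_{m-1})$ {\em admissible} for $Z$ if its entries
are pairwise incongruent and $X_J\not\equiv Z$ for all $r$-subsets $J$ of
$[m-1]$. For an $(r-1)$-subset $I$ of $[m-1]$, put
$x^I:=(x_I,Z/X_I)\in T_Z$ and
\begin{equation*}
\vartheta_I(z):=\prod_{j\in[m-1]\setminus I}\ \prod_{i=1}^r\theta(z_i/x_j),
\qquad
\pi_I(z):=\prod_{j\in[m-1]\setminus I}\ \prod_{i=1}^r(1-z_i/x_j).
\end{equation*}
The polynomial half of the next lemma is an instance of K.~C.~Chung and
T.~H.~Yao's~\cite{cy} interpolation at the vertices of an arrangement of
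hyperplanes.

\begin{Lemma}\label{lint}
Let $x$ be admissible for $Z$. Then $\vartheta_I(x^{I'})$ and
$\pi_I(x^{I'})$ are nonzero for $I'=I$ and zero otherwise. The
$\vartheta_I$ form a basis of $\cH_p(Z)$, and the $\pi_I$ form a basis of
$\cP_p(Z)$.
\end{Lemma}

\begin{proof}
If $I'\ne I$, then some $x_j$ with $j\notin I$ is a coordinate of
$x^{I'}$, so both functions vanish there. For $I'=I$ no factor vanishes,
by admissibility. Each family thus consists of $\binom{m-1}{r-1}$ linearly
independent elements of the space in question. This settles $\cP_p(Z)$.

It remains to show that $\dim\cH_p(Z)\le\binom{p+r-1}{r-1}$. We use
induction on $p+r$, allowing $r=1$, in which case $T_Z$ is a point. If
$p=0$, an element of $\cH_p(Z)$ is a holomorphic function of
$z_1,\dots,z_{r-1}$ invariant under each $z_i\mapsto qz_i$, so it is
constant. Let $r\ge2$ and $p\ge1$, and choose $c$ with $c^2\not\equiv Z$.
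Setting $z_r=c$ maps $\cH_p(Z)$ to the space $\cH_p(Z/c)$ in $r-1$
variables. A function in the kernel vanishes on all hypersurfaces
$z_i=cq^k$ of $T_Z$, and these are distinct (for $r=2$ by the choice of
$c$). It is therefore $\prod_i\theta(z_i/c)$ times an element of
$\cH_{p-1}(Z)$. Hence
$\dim\cH_p(Z)\le\binom{p+r-2}{r-2}+\binom{p+r-2}{r-1}=\binom{p+r-1}{r-1}$.
\end{proof}

\begin{Theorem}[An $A_{r-1}$ transformation of Slater type]\label{tslater}
Let $\varphi\in\cP_d$, let $z\in T_Z$, and let $x$ be admissible for $Z$.
Then
\begin{equation}\label{slatergl}
F(\varphi;z)=\sum_{\substack{I\subseteq[m-1]\\|I|=r-1}}F(\varphi;x^I)
\prod_{j\in[m-1]\setminus I}
\frac{\theta(z_1/x_j)\cdots\theta(z_r/x_j)}
{\theta(Z/X_Ix_j)\prod_{i\in I}\theta(x_i/x_j)},
\end{equation}
provided $|q^{1-r-d}B/A|<1$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lreg}, the restriction of $F(\varphi;\cdot)$ to $T_Z$ lies
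in $\cH_p(Z)$. By Lemma~\ref{lint} it is a combination of the
$\vartheta_I$, and evaluation at $x^I$ shows that the coefficient of
$\vartheta_I$ is $F(\varphi;x^I)/\vartheta_I(x^I)$.
\end{proof}

For $m=r$ there is only one term, and \eqref{slatergl} is
Theorem~\ref{tschl}. The case $r=2$, $Z=1$, $\varphi=1$ is
Proposition~\ref{pslater} with $(c_1,\dots,c_{2m})=(a,q/b)$. If we choose
$x_j=q/b_j$, all series on the right side are restricted to
$k_1,\dots,k_{r-1}\ge0$. For $m=r+1$ this writes a multilateral series as
a sum of $r$ unilateral ones. It is an $A_{r-1}$ extension of M.~Jackson's
${}_8\psi_8$ transformation \cite[Eq.~(5.6.2)]{gr}, of the kind sought in
\cite[Sec.~2]{schlinv}.

Next we pass to balanced series of dimension $m-r$.

\begin{Theorem}[A nonterminating $A_{r-1}$ reduction formula]\label{tdual}
Let $b_1,\dots,b_m$ be pairwise incongruent, and let $z\in T_Z$. For
$[m]=J\sqcup K$ with $|J|=r$, let $\gamma_K$ be given by \eqref{gamma},
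and put
\begin{equation*}
C_J(z):=\prod_{i\in J}\frac{\prod_{j=1}^m(b_i/a_j;q)_\infty}
{\prod_{j\in K}(b_i/b_j;q)_\infty}\cdot
\prod_{j\in K}\prod_{i=1}^r\theta(b_jz_i).
\end{equation*}
Then
\begin{multline}\label{dualgl}
F(1;z)=\frac{(q;q)_\infty^{r-1}}{(q^{1-r}B/A;q)_\infty}
\sum_{\substack{J\sqcup K=[m]\\|J|=r}}C_J(z)\,
(q^{1-r}B_JZ,qB_K/AZ;q)_\infty\\\times
\sum_{\bl\in\N^K}\gamma_K(\bl)
\frac{(q^r/B_JZ;q)_{|\bl|}}{(qB_K/AZ;q)_{|\bl|}}\,q^{|\bl|},
\end{multline}
provided $|q^{1-r}B/A|<1$ and no denominator is zero.
\end{Theorem}

\begin{proof}
Let $t$ lie in the nonempty annulus
\begin{equation*}
|q^{1-r}B/A|<|t|<\min(1,|q^{-r}B/A|).
\end{equation*}
There $|q|<|q^rAt/B|<1$, so $\theta(q^rAt/B)\ne0$. Let $z$ range over
$(\C^*)^r$, with $Z=z_1\cdots z_r$, and put
\begin{equation*}
G(z):=\frac1{\Delta_\theta(z)}\sum_{n\in\Z}S_n(\Delta;z)t^n,\qquad
g_J(z):=\theta(AZt/B_K)\prod_{j\in K}\prod_{i=1}^r\theta(b_jz_i).
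\end{equation*}
By \eqref{genfun}, $\Delta_\theta G$ lies in $\bigwedge^r\Theta_m(At)$. By
\eqref{dshift}, so does each $\Delta_\theta g_J$. We have
$g_J(q/b_{J'})=0$ for $J'\ne J$, whereas
\begin{equation*}
g_J(q/b_J)=\theta(q^rAt/B)\prod_{i\in J}\prod_{j\in K}\theta(qb_j/b_i)\ne0.
\end{equation*}
Hence the $\binom mr$ functions $\Delta_\theta g_J$ form a basis, and
\begin{equation*}
G(z)=\sum_JG(q/b_J)\,\frac{g_J(z)}{g_J(q/b_J)}.
\end{equation*}
Since $u_k(q/b_i)=0$ for $k<0$, the value $G(q/b_J)$ is the left side of
Theorem~\ref{tkaj} multiplied by
\begin{equation*}
\omega(q/b_J)=(q;q)_\infty^r\prod_{i\in J}\bigg(
\prod_{j=1}^m(b_i/a_j;q)_\infty\prod_{j\in K}(qb_j/b_i;q)_\infty\bigg).
\end{equation*}
Applying that theorem, we obtain
\begin{equation*}
G(z)=(q;q)_\infty^r\sum_JC_J(z)\,
\frac{\theta(AZt/B_K)}{(t,q^{1-r}B/At;q)_\infty}
\sum_{\bl\in\N^K}\gamma_K(\bl)\Big(\frac{q^rAt}B\Big)^{|\bl|}.
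\end{equation*}
The inner sums converge absolutely, because the $\gamma_K(\bl)$ are
bounded. We expand the quotient by the case $\alpha=AZ/B_K$,
$\beta=q^{1-r}B_JZ$ of \eqref{ram}. By \eqref{elem}, its coefficient of
$t^{-n}$ is
\begin{equation*}
\frac{(q^{1-r}B_JZ,qB_K/AZ;q)_\infty}{(q,q^{1-r}B/A;q)_\infty}\,
\frac{(q^r/B_JZ;q)_n}{(qB_K/AZ;q)_n}\Big(\frac{q^{1-r}B}A\Big)^n.
\end{equation*}
The constant term of $G(z)$ in $t$ is $F(1;z)$, and \eqref{dualgl}
follows.
\end{proof}

Suppose that $a_j=b_jq^{N_j}$ with $N_j\in\N$ for all $j>r$. Then $C_J=0$
unless $J=[r]$, because of the factors $(b_j/a_j;q)_\infty$, and the one
remaining series terminates at $l_j=N_j$. This special case of
\eqref{dualgl} is H.~Rosengren's~\cite[Theorem~3.1]{ros} reduction
formula.

For the determinant evaluation we need a contiguous relation. Put
\begin{equation*}
v_j:=b_j/q,\qquad \lambda_j(z):=\prod_{i=1}^r(1-v_jz_i),\qquad
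\lambda_K:=\prod_{j\in K}\lambda_j.
\end{equation*}
By \eqref{udef}, replacing $b_j$ by $b_j/q$ turns $F(\varphi;z)$ into
$F(\lambda_j\varphi;z)$.

\begin{Lemma}\label{lcont}
Let $b_1,\dots,b_m$ be distinct, and let $M\subseteq[m]$ with $|M|=p+2$.
Then
\begin{equation}\label{contgl}
\sum_{j\in M}\frac{\prod_{i=1}^m(v_j-a_i)}
{\prod_{i\in M\setminus\{j\}}(v_j-v_i)}\,
F(\lambda_{M\setminus\{j\}};z)=0,
\end{equation}
provided $|q^{-m}B/A|<1$.
\end{Lemma}

\begin{proof}
Let $P(x)=\prod_j(1-a_jx)$, $Q(x)=\prod_j(1-v_jx)$, and
$H=[m]\setminus M$, so that $|H|=r-2$. Let $R(z)$ be the $r\times r$
determinant whose $i$-th row is
\begin{equation*}
Q(z_i),\quad P(z_i),\quad \big(Q(z_i)/(1-v_hz_i)\big)_{h\in H}.
\end{equation*}
Equation \eqref{urec} says that $Q(xq^{k+1})u_{k+1}(x)=P(xq^k)u_k(x)$.
So if $i\ne j$, and $g$ is a polynomial in the variables other than $z_i$
and $z_j$, of degree at most $m$ in each, then
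\begin{equation*}
S_0\big(Q(z_i)P(z_j)g\big)=S_{-1}\big(P(z_i)P(z_j)g\big)
=S_0\big(P(z_i)Q(z_j)g\big).
\end{equation*}
Laplace expansion along the first two columns now gives $S_0(R;z)=0$.

On the other hand,
\begin{equation*}
\frac{P(x)}{Q(x)}=\text{const}+\sum_{j=1}^m\frac{\rho_j}{1-v_jx},\qquad
\rho_j=\frac{\prod_i(v_j-a_i)}{v_j\prod_{i\ne j}(v_j-v_i)}.
\end{equation*}
When this is inserted in the second column, only the terms with $j\in M$
contribute. Each gives a Cauchy determinant
$\det(1/(1-z_iw_l))=\Delta(z)\Delta(w)/\prod_{i,l}(1-z_iw_l)$ with
$w=(0,v_j,v_H)$. Therefore
\begin{equation*}
R(z)=-\Delta(0,v_H)\,\Delta(z)\sum_{j\in M}\rho_jv_j
\prod_{h\in H}(v_j-v_h)\cdot\lambda_{M\setminus\{j\}}(z),
\end{equation*}
and $S_0(R;z)=0$ becomes \eqref{contgl}.
\end{proof}

\begin{Theorem}[A determinant extension of the $A_{r-1}$ ${}_6\psi_6$
summation]\label{tdet}
Let $x$ be admissible for $Z$, and let $\kappa=\binom{m-2}{r-2}$. Put
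\begin{gather*}
\Pi:=\Bigg(\frac{(q;q)_\infty^{m-1}\prod_{i,j=1}^m(b_i/a_j;q)_\infty}
{(q^{1-m}B/A;q)_\infty}\Bigg)^{\!\kappa}
\prod_{\substack{J\subseteq[m]\\|J|=r}}(q/A_JZ,q^{1-r}B_JZ;q)_\infty,\\
\Omega:=\prod_{\substack{i,j\in[m-1]\\i\ne j}}
(qx_i/x_j;q)_\infty^{\binom{m-3}{r-2}}
\prod_{\substack{J\subseteq[m-1]\\|J|=r}}(qZ/X_J,qX_J/Z;q)_\infty^{r-1}.
\end{gather*}
Then, with $I$ and $I'$ running through the $(r-1)$-subsets of $[m-1]$,
\begin{equation}\label{detgl}
\det_{I,I'}\bigg(\frac{F(\pi_I;x^{I'})}{\pi_I(x^I)}\bigg)=\Pi\,\Omega,
\end{equation}
provided $|q^{1-m}B/A|<1$.
\end{Theorem}

\begin{proof}
For $m=r$ this is Theorem~\ref{g66}, so let $p\ge1$. By continuity we may
assume that $\Delta_\theta(x^I)\ne0$ for all $I$. Fix $x$ and $Z$, and
denote the determinant by $D(a,b)$. It is holomorphic in the region
$|q^{1-m}B/A|<1$. We show that $D/\Pi$ depends only on $A$ and $B$, and
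then evaluate it at a convenient point.

{\em Step 1: shifting the $b_j$.} Let $a$ and $b$ be generic with
$|q^{-m}B/A|<1$, and let $b^{(j)}$ be $b$ with $b_j$ replaced by $b_j/q$.
Let $K$ and $K'$ run through the subsets of $\{3,\dots,m\}$ with $p$ and
$p-1$ elements, respectively. For $j=1,2$, let $\cB_j$ be the list of all
$\lambda_K$ followed by all $\lambda_j\lambda_{K'}$. By Lemma~\ref{lint},
applied to $(1/v_j,1/v_3,\dots,1/v_m)$, this list is a basis of
$\cP_p(Z)$. Let $\det\cB_j$ be its determinant with respect to the basis
$\pi_I/\pi_I(x^I)$. For a list $\cB$ of $\binom{m-1}{r-1}$ polynomials,
let $[\cB]$ be the determinant of the matrix
$(F(\varphi;x^{I'}))_{\varphi\in\cB,\,I'}$. Then
\begin{equation}\label{st1}
[\lambda_1\cB_2]=D(a,b^{(1)})\det\cB_2,\qquad
[\lambda_2\cB_1]=D(a,b^{(2)})\det\cB_1.
\end{equation}

The lists $\lambda_1\cB_2$ and $\lambda_2\cB_1$ share the entries
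$\lambda_1\lambda_2\lambda_{K'}$. Modulo the corresponding rows, the case
$M=K\cup\{1,2\}$ of \eqref{contgl} expresses the row of
$\lambda_1\lambda_K$ as a multiple of the row of $\lambda_2\lambda_K$.
This gives
\begin{equation}\label{st2}
[\lambda_1\cB_2]=[\lambda_2\cB_1]\prod_K\bigg(
\prod_{i=1}^m\frac{v_1-a_i}{v_2-a_i}
\prod_{i\in K}\frac{v_2-v_i}{v_1-v_i}\bigg).
\end{equation}

Given $K'$, let $H=\{3,\dots,m\}\setminus K'$, a set with $r-1$ elements.
The functions $\lambda_2$ and $\lambda_i$, $i\in H$, form a basis of
$\cP_1(Z)$, so $\lambda_1=c\lambda_2+\sum_{i\in H}c_i\lambda_i$ on $T_Z$.
We find $c$ by evaluating at $(1/v_H,V_HZ)$. Each
$\lambda_i\lambda_{K'}$ with $i\in H$ is one of the $\lambda_K$, and hence
\begin{equation}\label{st3}
\det\cB_1=\det\cB_2\prod_H\bigg(\frac{1-v_1V_HZ}{1-v_2V_HZ}
\prod_{i\in H}\frac{v_1-v_i}{v_2-v_i}\bigg).
\end{equation}

There are $\kappa$ sets $K$. An index $i\ge3$ lies in $\binom{m-3}{p-1}$
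sets $K$ and in $\binom{m-3}{r-2}$ sets $H$, and these two numbers are
equal. Thus \eqref{st1}--\eqref{st3} yield
\begin{equation*}
D(a,b^{(1)})=D(a,b^{(2)})\prod_{i=1}^m
\bigg(\frac{1-v_1/a_i}{1-v_2/a_i}\bigg)^{\!\kappa}
\prod_H\frac{1-v_1V_HZ}{1-v_2V_HZ}.
\end{equation*}
By its definition, $\Pi$ satisfies the same relation. As $D$ and $\Pi$ are
symmetric in $b$, the meromorphic function $D/\Pi$ is invariant under all
shifts $(b_i,b_j)\mapsto(qb_i,b_j/q)$.

{\em Step 2: shifting the $a_j$.} By \eqref{uref}, the value
$F(\varphi;z)$ is unchanged by the reflection if $\varphi(z)$ is replaced
by $\varphi(1/z)$. This replacement maps $\cP_p(Z)$ onto $\cP_p(1/Z)$, and
it takes the basis dual to the points $x^I$ to the basis dual to the
points $1/x^I$. So $D$ is invariant under
$(a,b,x,Z)\mapsto(q/b,q/a,1/x,1/Z)$, and $\Pi$ visibly is. By Step~1,
$D/\Pi$ is also invariant under the shifts $(a_i,a_j)\mapsto(qa_i,a_j/q)$.

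{\em Step 3: there are no poles.} The zero set of $\Pi$ consists of the
hypersurfaces on which one of $b_i/a_j$, $q/A_JZ$, $q^{1-r}B_JZ$ equals
$q^{-n}$, with $n\in\N$. If $D/\Pi$ were not holomorphic, its polar set
would contain an open piece of one of them. Since $J\ne[m]$, the shifts
above carry this piece to an open piece of the corresponding hypersurface
with $n=-1$. That piece is not contained in the zero set of $\Pi$, a
contradiction. Hence $D/\Pi$ is holomorphic. For fixed $A$ and $B$ it is a
function of $a_j,b_j\in\C^*$, $j<m$, which is invariant when any one
variable is multiplied by $q$. So it is constant in these variables.

{\em Step 4: evaluation.} Take $a_j=1/x_j$ and $b_j=q/x_j$ for $j<m$. This
leaves $A$ and $B$ free. By \eqref{udef}, $u_k(x_j)$ contains the factor
$(q^{1-k},q^{1+k};q)_\infty$, which vanishes for $k\ne0$. Hence
$F(\varphi;x^I)=\omega(x^I)\varphi(x^I)$, the matrix is diagonal, and
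$D=\prod_I\omega(x^I)$. Write
\begin{gather*}
\eta(y)=(qy,q/y;q)_\infty,\qquad \xi_i=(q/a_mx_i,b_mx_i;q)_\infty,\\
\chi_I=(qX_I/a_mZ,b_mZ/X_I;q)_\infty.
\end{gather*}
With all indices and sets taken in $[m-1]$, the definitions give
\begin{gather*}
\omega(x^I)=(q;q)_\infty^{2(r-1)}\chi_I\prod_{i\in I}\xi_i
\prod_{j\notin I}\eta(Z/X_Ix_j)
\prod_{\substack{i<j\\\{i,j\}\cap I\ne\emptyset}}\eta(x_i/x_j),\\
\Pi=\bigg((q;q)_\infty^{2(m-1)}\prod_i\xi_i\prod_{i<j}\eta(x_i/x_j)
\bigg)^{\!\kappa}\prod_{|I|=r-1}\chi_I\prod_{|J|=r}\eta(Z/X_J).
\end{gather*}
An index lies in $\kappa$ sets $I$, a pair meets
$\kappa+\binom{m-3}{r-2}$ of them, and an $r$-set is of the form
$I\cup\{j\}$ in $r$ ways. Moreover $(r-1)\binom{m-1}{r-1}=(m-1)\kappa$.
Thus $D/\Pi=\Omega$ for generic $A$ and $B$, and by continuity for all.
\end{proof}

\section{The exact number of terms}\label{secrank}

Fix $a$, $b$, $Z$, and $d$ with $|q^{1-r-d}B/A|<1$. By an
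{\em $N$-term transformation} we mean an identity
\begin{equation}\label{nterm}
F(\varphi;z)=\sum_{i=1}^Nc_i(z)F(\varphi;w^{(i)})\qquad
\text{for all $z\in T_Z$ and $\varphi\in\cP_d$},
\end{equation}
with points $w^{(i)}\in T_Z$ and arbitrary functions $c_i$. Thus, as in
Theorems~\ref{tschl} and \ref{tslater}, the coefficients may depend on $a$
and $b$ but not on the adjoined $q$-IPD pairs. Some such requirement is
needed, since any two nonzero numbers are proportional. We take $d\ge p$.
We also assume that no $a_j$ forms a $q$-IPD pair with any $b_i$, because
such a pair can be moved into $\varphi$.

To state the result, number the $b_j$ so that each congruence class
occupies a {\em block} of consecutive indices, with
$b_j/b_{j-1}\in q^{\N}$ inside a block. Let
\begin{equation*}
\cR(b,Z):=\{J\subseteq[m]:|J|=r,\ q^{1-r}B_JZ\in q^{-\N}\}.
\end{equation*}
Write $J\to J'$ if $J'$ arises from $J$ by replacing one element $j$ by
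$j-1$, where $j-1\notin J$ lies in the block of $j$. If $J$ belongs to
$\cR(b,Z)$, then so does $J'$. Let $\delta(b,Z)$ be the dimension of the
kernel of the linear map
\begin{equation}\label{umap}
J\longmapsto\sum_{J':\,J\to J'}J'
\end{equation}
on the complex vector space with basis $\cR(b,Z)$. This map is nilpotent,
so $\delta(b,Z)=0$ if and only if $\cR(b,Z)$ is empty. If the $b_j$ are
pairwise incongruent, then $\delta(b,Z)=|\cR(b,Z)|$. After a separate
renumbering of the $a_j$, the same definitions apply to $(q/a,1/Z)$. The
condition on $J$ is then $q/A_JZ\in q^{-\N}$.

\begin{Theorem}[The least number of terms]\label{trank}
Let $d\ge m-r$ and $|q^{1-r-d}B/A|<1$, and suppose that
$a_j/b_i\notin q^{\N}$ for all $i,j$. Then the least $N$ for which an
$N$-term transformation exists is
\begin{equation*}
\binom{m-1}{r-1}-\delta(b,Z)-\delta(q/a,1/Z).
\end{equation*}
In particular, the number of terms in \eqref{slatergl} is least possible
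if and only if none of the numbers $q/A_JZ$ and $q^{1-r}B_JZ$, $|J|=r$,
lies in $q^{-\N}$.
\end{Theorem}

\begin{proof}
Let $\cV\subseteq\cH_p(Z)$ be the space of all $F(\varphi;\cdot)$,
$\varphi\in\cP_d$. If \eqref{nterm} holds, then $\cV$ lies in the span of
the $c_i$. Conversely, the dual of $\cV$ has a basis consisting of point
evaluations. So the least $N$ is $\dim\cV$. To find it we let the product
$z_1\cdots z_r$ vary near $Z$. Theorem~\ref{tdet} then bounds the number
of linear conditions that the series satisfy, and we construct that many.

{\em Step 1: a module.} Put $\zeta=\log(z_1\cdots z_r/Z)$, and let $\cO$
be the ring of convergent power series in $\zeta$. Let $\cM$ be the
$\cO$-module of germs of functions $\Delta_\theta g$, where $g$ is
symmetric, of level $p$, and holomorphic on some set
$|z_1\cdots z_r/Z-1|<\varepsilon$. Choose $x$ admissible for $Z$. By
Lemma~\ref{lint}, applied to $Ze^\zeta$, the $\Delta_\theta\vartheta_I$
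form an $\cO$-basis of $\cM$, and restriction of $g$ to $T_Z$ identifies
$\cM/\zeta\cM$ with $\cH_p(Z)$. By Lemma~\ref{lreg}, $\cM$ contains all
$S_n(\Delta\varphi;\cdot)$ with $\varphi\in\cP_d$. Let $\cN$ be the
submodule generated by those with $n=0$. Then
\begin{equation}\label{coker}
\cH_p(Z)/\cV\cong\cM/(\cN+\zeta\cM).
\end{equation}
By Theorems~\ref{tslater} and \ref{tdet}, the determinant of the elements
$S_0(\Delta\pi_I;\cdot)$ with respect to our basis is a unit times $\Pi$,
with $Z$ replaced by $Ze^\zeta$. Since no $b_i/a_j$ lies in $q^{-\N}$, it
vanishes at $\zeta=0$ to the order
\begin{equation*}
\nu:=|\cR(b,Z)|+|\cR(q/a,1/Z)|.
\end{equation*}
The Smith normal form over $\cO$ therefore gives
$\dim_{\C}\cM/\cN\le\nu$.

{\em Step 2: functionals that vanish on $\cN$.} Write
$q/b_j=\beta_jq^{h_j}$, where $h_j\in\Z$ and $\beta_j$ is constant on each
block. The $h_j$ decrease weakly along a block. Let $s_j$ be the number of
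indices preceding $j$ in its block. For a function $f$ of one variable,
let $\partial_jf$ be the coefficient of $y^{s_j}$ in $f(\beta_je^y)$.

If $k<h_j$, then the factor $(b_ixq^k;q)_\infty$ of $u_k(x)$ vanishes at
$x=\beta_j$ for each of the $s_j+1$ indices $i\le j$ in the block of $j$.
Hence, for every polynomial $g$,
\begin{equation}\label{vanish}
\partial_j(gu_k)=0\qquad\text{if $k<h_j$}.
\end{equation}

For $J=\{j_1<\dots<j_r\}$, let $\partial_J$ apply $\partial_{j_i}$ to the
variable $z_i$, for all $i$. If $J\in\cR(b,Z)$, then
$Z=q^{n_J}\prod_{j\in J}\beta_j$ for an integer $n_J<\sum_{j\in J}h_j$.
An element $f$ of $\cM$ has level $m$, so $\sigma_i^{n_J}f$ is independent
of $i$, and hence antisymmetric. It is defined near the point $\beta_J$.
We may thus put
\begin{equation*}
E_J(f):=\partial_J(\sigma_1^{n_J}f),\qquad f\in\cM,\quad J\in\cR(b,Z).
\end{equation*}

In the coordinates $z_i=\beta_{j_i}e^{y_i}$ we have
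$\sigma_1^{n_J}(\zeta f)=(y_1+\dots+y_r)\sigma_1^{n_J}f$. The factor $y_i$
replaces $\partial_{j_i}$ by $\partial_{j_i-1}$ if $s_{j_i}>0$, and by
zero otherwise. If this creates a repeated index, the term vanishes by
antisymmetry. Therefore
\begin{equation}\label{ezeta}
E_J(\zeta f)=\sum_{J':\,J\to J'}E_{J'}(f).
\end{equation}

Let $n\le0$. By \eqref{sshift}, the value of $E_J$ on
$S_n(\Delta\varphi;\cdot)$ is
$\partial_JS_{n+n_J}(\Delta\varphi;\cdot)$. Every term of this series has
$|\bk|<\sum_{j\in J}h_j$, so $k_i<h_{j_i}$ for some $i$, and the value is
zero by \eqref{vanish}. Together with \eqref{ezeta} and the nilpotency of
\eqref{umap}, this shows that
\begin{equation}\label{eneg}
\text{$E_J$ vanishes on $\cO\cdot S_n(\Delta\varphi;\cdot)$ for all
$n\le0$ and $\varphi\in\cP_d$.}
\end{equation}

Now apply the reflection. The map $f(z)\mapsto f(1/z)$ takes $\cM$ to the
corresponding module for $1/Z$, and $\zeta$ to $-\zeta$. By \eqref{uref},
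it takes $S_n(\Delta\varphi;\cdot)$ to a unit times the series
$S_{-n}(\Delta\tilde\varphi;\cdot)$ with reflected parameters, where
$\tilde\varphi(z)=(z_1\cdots z_r)^d\varphi(1/z)\in\cP_d$. We thus obtain
functionals $E'_J$ on $\cM$, for $J\in\cR(q/a,1/Z)$. They satisfy
\eqref{ezeta} with $-\zeta$ in place of $\zeta$, and \eqref{eneg} with
$n\ge0$ in place of $n\le0$. All $E_J$ and $E'_J$ vanish on $\cN$.

{\em Step 3: these $\nu$ functionals are linearly independent.} Suppose
that $\sum c_JE_J=\sum c'_JE'_J$, and call this functional $E$. Its two
expressions show that it vanishes on $S_n(\Delta\varphi;\cdot)$ for
{\em all} $n\in\Z$. Choose $t$ with $|q^{1-m}B/A|<|t|<1$ and
$At\not\equiv B$. If $0\le n_1<\dots<n_r<m$, then
$\det(z_i^{n_j})=\Delta\varphi$ with $\varphi\in\cP_p\subseteq\cP_d$. The
series \eqref{genfun} converges locally uniformly, and its sum lies in
$\cM$. Hence $E$ vanishes on $\det(\psi_{n_j}(z_i))$.

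By \eqref{genfun} in $m$ variables, Theorem~\ref{g11} evaluates the
$m\times m$ determinant $\det(\psi_{m-j}(y_i))$. It is not identically
zero, as no $b_i/a_j$ lies in $q^{-\N}$. So $\psi_0,\dots,\psi_{m-1}$ form
a basis of $\Theta_m(At)$, and $E$ vanishes on all of
$\bigwedge^r\Theta_m(At)$. On this space $\sigma_1$ is multiplication by
$1/t$, so that $E=\sum c_Jt^{-n_J}\partial_J$ there.

The functionals $\partial_1,\dots,\partial_m$ form a basis of the dual of
$\Theta_m(At)$. Indeed, a nonzero function annihilated by all of them
would have the zeros $\beta_1,\dots,\beta_m$, with multiplicities. Their
product is congruent to $1/B$, and not to $1/At$. Consequently the
$\partial_J$ are linearly independent on $\bigwedge^r\Theta_m(At)$, and
all $c_J$ are zero. By reflection, so are all $c'_J$.

{\em Step 4: conclusion.} By Steps~1 and 3, the $E_J$ and $E'_J$ form a
basis of the dual of $\cM/\cN$. The dual of \eqref{coker} consists of
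those combinations of them which also vanish on $\zeta\cM$. By
\eqref{ezeta}, it is the direct sum of the kernels of the maps
\eqref{umap} for $(b,Z)$ and for $(q/a,1/Z)$. Hence $\cV$ has codimension
$\delta(b,Z)+\delta(q/a,1/Z)$ in $\cH_p(Z)$.
\end{proof}

Finally, one may let the points $w^{(i)}$ depend on $z$, and ask for the
shortest linear relation of any kind. Call two points of $T_Z$
{\em equivalent} if their coordinates are congruent after a permutation.
The series at equivalent points differ only by a factor and a change of
summation indices.

\begin{Corollary}[The shortest relation]\label{cshort}
Let $|q^{1-m}B/A|<1$ and $\Pi\ne0$. The least number of pairwise
inequivalent points $w\in T_Z$ for which the functionals
$\varphi\mapsto F(\varphi;w)$ on $\cP_p$ are linearly dependent is
$m-r+2$. In particular, the series at two inequivalent points are
proportional, with a factor independent of $\varphi$, if and only if
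$m=r$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{tdet}, the $F(\varphi;\cdot)$ exhaust $\cH_p(Z)$, so the
question concerns point evaluations on $\cH_p(Z)$. If $w$ and $w'$ are
inequivalent, then $\prod_i\theta(cw_i)$ and $\prod_i\theta(cw'_i)$ have
different divisors as functions of $c$, and are not proportional. Hence
some element of $\cH_1(Z)$ vanishes at $w'$ but not at $w$. Given at most
$p+1$ inequivalent points, a product of $p$ elements of $\cH_1(Z)$ can
therefore be chosen to vanish at all of them except a prescribed one.
Their evaluations are thus independent.

On the other hand, fixing $z_3,\dots,z_r$ restricts $\cH_p(Z)$ into the
corresponding space in two variables, which has dimension $p+1$. The
evaluations at any $p+2$ points with these last coordinates are dependent.
\end{proof}

\end{document}
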